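\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf Convergence of descent methods for convex functions\\ without the Kurdyka--\L ojasiewicz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The iterates of a descent method are known to converge in two main situations. In the first, the objective is convex and the steps follow the gradient of one Euclidean structure. In the second, the steps only satisfy a sufficient decrease and a relative error condition, but the objective obeys a Kurdyka--\L ojasiewicz inequality. Convex functions need not obey such an inequality. Cyclic coordinate descent, variable metric methods and steepest descent in a general norm therefore fall between the two theories.

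We prove that in finite dimension convexity can replace the inequality. For every convex function that has a minimizer, every sequence with sufficient decrease and relative error has finite length and converges to a minimizer. The length is bounded in terms of the initial distance to the minimizers and the first step, with no assumption on the level sets. Curves that cross nested convex sets at an angle bounded from below also have finite length. These include the gradient curves of convex functions for any norm.

The proof treats the support function of the trajectory as a memory variable and magnifies its lag behind the current position. A similar change of variable appears in kinetic models of bacterial chemotaxis.
\end{abstract}

\section{Introduction}

There are two standard ways to show that a method for minimizing a function $f$ on $\RR^d$ produces a convergent sequence of points, and not only a convergent sequence of values.

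The older one applies to a convex $f$ and to exact steepest descent,
\begin{equation}\label{eq:flow}
\dot x(t)\in-\p f\big(x(t)\big).
\end{equation}
The distance from $x(t)$ to each minimizer decreases, and convergence follows \cite{Bruck}. Manselli and Pucci \cite{MP} proved that bounded steepest descent curves have finite length, using the mean width of the convex hull of the remaining trajectory. Their result became the theory of self-contracted curves, which approach each of their future points monotonically. Bounded curves of this kind are rectifiable in Euclidean spaces \cite{DDDL}, on compact parts of Riemannian manifolds \cite{DDDR} and in finite dimensional normed spaces \cite{ST}. Gradient and proximal gradient steps of suitable size generate self-contracted sequences \cite{BD,GBR}.

These arguments need a distance that decreases, and this is a fragile property. When the metric changes from step to step, convergence is obtained if the changes are monotone up to summable errors \cite{CV,Salzo}. When the norm is not Euclidean, gradient flows of convex functions are not contractive \cite{OS,Ohta}, and the distance to the minimizer can increase even for a quadratic function \cite[Section~4]{OS}. So \cite{ST} does not apply to these flows. The closest results on oblique motion are those of Daniilidis, Deville and Durand-Cartagena \cite{DDD}. They obtain finite length for a metric relaxation of self-contractedness with parameter less than $1/d$, and for planar curves whose future avoids a cone around the backward tangent. They also show that this cone condition allows bounded curves of infinite length in $\RR^3$.

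\medskip
The second way asks much less of the algorithm. Following Absil, Mahony and Andrews \cite{AMA} and Attouch, Bolte and Svaiter \cite{ABS}, one only assumes \emph{sufficient decrease} and \emph{relative error}:
\begin{align}
&f(x_{k+1})+a\,|x_{k+1}-x_k|^q\le f(x_k),\label{eq:D1}\\
&|g_{k+1}|\le b\,|x_{k+1}-x_k|^{q-1}\quad\hbox{for some }g_{k+1}\in\p f(x_{k+1}).\label{eq:D2}
\end{align}
The usual exponent is $q=2$. These conditions cover variable metrics, inexact steps and block methods \cite{ABS,BST}. Bounded sequences then have finite length, provided $f$ satisfies the Kurdyka--\L ojasiewicz (KL) inequality. That inequality holds for analytic and semi-algebraic functions. However, Bolte, Daniilidis, Ley and Mazet \cite{BDLM} constructed a smooth convex function on the plane that violates it. Bolte and Pauwels \cite{BP} then showed that several classical methods do fail to converge on smooth convex functions, among them exact line search and exact coordinate minimization.

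\medskip
This leaves a question between the two theories. \emph{Does a sequence satisfying \eqref{eq:D1}--\eqref{eq:D2} converge when $f$ is merely convex and has a minimizer?} As far as we know it has been open even for cyclic coordinate gradient descent with a constant step. For that method, convergence of the iterates has been proved under an error bound or a KL inequality \cite{LT,BST}, and the standard rate for the values assumes bounded level sets \cite{BT}.

\medskip
We answer the question positively, in every finite dimension and for all $a,b>0$ and $q>1$. We also prove its continuous counterpart. Two obstacles have to be removed. The mean width need not decrease at a rate comparable to the speed, and nothing prevents a priori the iterates from leaving every bounded set.

For the first obstacle we use a change of variable that resembles one of Perthame, Tang and Vauchelet \cite{PTV}, which has its origin in \cite{EO}. In their model of chemotaxis, an internal variable $m$ adapts quickly to a signal $M$, and the response of the cell is stiff at $m=M$. Knowing that the mass concentrates on $\{m=M\}$ does not determine the response. They recover it in the variable $y=(m-M)/\e$, which is driven by the path-wise derivative $D_tM=\p_tM+v\cdot\nabla_xM$. In our problem $m$ is a support function, $M$ is the current position viewed as a linear form, and the analogous variable $y$ detects the progress that the mean width misses.

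The results are stated in Section~\ref{sec:results}. Section~\ref{sec:change} contains the main estimate, and Section~\ref{sec:bounds} removes the second obstacle and completes the proofs. Section~\ref{sec:comments} translates the results for specific algorithms and flows. Section~\ref{sec:examples} shows what cannot be improved. Our constants are explicit but very large, and we do not try to optimize them.

\section{Oblique descent, finite length}\label{sec:results}

\paragraph{Assumptions.}
We write $|\cdot|$ for the Euclidean norm, and distances refer to it. The objective satisfies
\begin{equation}\label{as:f}
f:\RR^d\to\RR\cup\{+\infty\}\ \hbox{ is proper, convex and lower semicontinuous},\qquad S:=\argmin f\neq\emptyset .
\end{equation}
The set $S$ may be unbounded, and no growth of $f$ near $S$ is required.

\paragraph{The main result.}

\begin{theorem}[Descent sequences]\label{th:seq}
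Assume \eqref{as:f}, and let $a,b>0$, $q>1$. Let $(x_k)_{k\ge0}$ satisfy \eqref{eq:D1}--\eqref{eq:D2} for all $k\ge 0$, with $f(x_0)<\infty$. Then
\[
R:=\sum_{k\ge0}|x_{k+1}-x_k|\le C\,\big(\dist(x_0,S)+|x_1-x_0|\big),
\]
where $C$ depends only on $d$, $q$ and $a/b$. The sequence converges to a point of $S$, and
\[
f(x_k)-\min f\le \frac{b\,R^q}{k^{\,q-1}},\qquad k\ge1 .
\]
\end{theorem}

\paragraph{Continuous time.}
For curves, the two conditions are replaced by one condition on an angle, and only the convexity of the sublevel sets matters.

\begin{theorem}[Descent curves]\label{th:curve}
Let $0<c\le1$, $0<T\le\infty$, and let $x:[0,T)\to\RR^d$ be locally absolutely continuous. Let $(K_t)_{0\le t<T}$ be a nonincreasing family of convex sets that have a common point $z$, with $x(t)\in K_t$. Assume that for almost every $t$ with $\dot x(t)\ne0$ there is a unit vector $\nu$ such that
\begin{equation}\label{as:angle}
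\nu\cdot\dot x(t)\ge c\,|\dot x(t)|,\qquad \nu\cdot\big(\xi-x(t)\big)\ge0\quad\hbox{for all }\xi\in K_t .
\end{equation}
Then
\[
\int_0^T|\dot x(t)|\ud t\le C(d,c)\,|x(0)-z| .
\]
\end{theorem}

In particular, assume \eqref{as:f} and let $f\circ x$ be finite and nonincreasing. Suppose that for almost every $t$ with $\dot x(t)\neq0$,
\begin{equation}\label{as:anglef}
-g\cdot\dot x(t)\ge c\,|g|\,|\dot x(t)|\quad\hbox{for some nonzero } g\in\p f\big(x(t)\big).
\end{equation}
Then \eqref{as:angle} holds with $K_t=\{f\le f(x(t))\}$ and $\nu=-g/|g|$, so the length is at most $C(d,c)\dist(x(0),S)$. The case $c=1$ corresponds to the steepest descent curves of \cite{MP}.

\paragraph{A geometric inequality and the idea of the proof.}
Both theorems come from an inequality in which nothing is assumed about the directions of the steps.

\begin{theorem}[Nested convex sets]\label{th:nested}
For $d\ge1$ and $0<\delta\le1$ there is a constant $C_d(\delta)$ such that, for all convex sets $K_0\supset K_1\supset\dots\supset K_N$ in $\RR^d$ and all points $x_k\in K_k$,
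\begin{equation}\label{eq:nested}
\sum_{k<N}\dist(x_k,K_{k+1})\le\delta\sum_{k<N}|x_{k+1}-x_k|+C_d(\delta)\max_{k\le N}\dist(x_k,K_N).
\end{equation}
\end{theorem}

For a descent method the left hand side is at least a fixed fraction of the length, so the term in $\delta$ can be absorbed.

The following computation only motivates the proof. Reverse time, so that the convex hull of the curve grows. For $u$ in the unit ball set $M(t,u)=u\cdot x(t)$ and $m(t,u)=\max_{s\le t}M(s,u)$. Then $m$ is the support function of the hull, and formally
\[
\p_t m=(D_tM)_+\,\mathbf 1_{\{m=M\}},\qquad D_tM=u\cdot\dot x .
\]
Integration in $u$ gives the growth of the mean width. For exact steepest descent, the normal cone $\{m=M\}$ has an aperture bounded from below, and this is why the method of \cite{MP} works. For oblique descent this cone can be arbitrarily thin, and the integral gives no useful information.

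We therefore examine the directions in which $m-M$ is of order $\e$, where $\e$ is the length of a time window. If they fill a set of substantial volume, progress in one direction is visible in the mean width. Otherwise they lie near a hyperplane, and one dimension can be removed at the price of a small term $\p_tM$ in the path-wise derivative. The scale $\e$ is chosen at the transition between the two cases.

\section{The change of variable}\label{sec:change}

Let $n\ge0$ and let $B$ be the closed unit ball of $\RR^n$. A \emph{record sequence} consists of times $t_0<\dots<t_N$, points $x_k\in\RR^n$ with $|x_{k+1}-x_k|\le t_{k+1}-t_k$, a number $\eta\ge0$ and a convex function $m_0:\RR^n\to\RR$. Its signal and its memory are
\begin{equation}\label{eq:record}
M_k(u)=u\cdot x_k+\eta\,t_k,\qquad m_{k+1}=\max(m_k,M_{k+1}),
\end{equation}
and we require that $m_0\ge M_0$ and $m_0(0)=M_0(0)$. Theorem~\ref{th:nested} only uses $\eta=0$. Positive values appear in the induction.

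Every $m_k$ is convex, with $m_k\ge M_k$ and $m_k(0)=M_k(0)$. Hence any block of consecutive indices is again a record sequence. For $i\le j$ we set
\[
V(i,j)=\sum_{i\le k<j}\max_B\,(m_{k+1}-m_k),\qquad
G(i,j)=\max_B\,(m_j-m_i)=\max_{i\le k\le j}\ \max_B\,(M_k-m_i).
\]
Since $m_k$ is nondecreasing in $k$, the quantity $G(i,j)$ does not decrease when the block is enlarged.

\begin{proposition}\label{prop}
For $n\ge0$ and $0<\delta\le1$ there is $C_n(\delta)\ge2$ such that every record sequence in $\RR^n$ satisfies
\[
V(0,N)\le\delta\,(t_N-t_0)+C_n(\delta)\,G(0,N).
\]
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ we have $V=G$, and we take $C_0(\delta)=2$. Let $n\ge1$ and define
\begin{equation}\label{eq:constants}
C_*=C_{n-1}(\delta/4),\qquad w=\frac{\delta}{8C_*},\qquad C_n(\delta)=8\,C_*\,n!\,\Big(\frac4w\Big)^{2n}.
\end{equation}
On $B$ we have $m_{k+1}-m_k\le(M_{k+1}-M_k)_+\le(1+\eta)(t_{k+1}-t_k)$. Evaluating at $u=0$ gives $G(0,N)\ge\eta(t_N-t_0)$. If $\eta\ge1$, it follows that $V(0,N)\le2G(0,N)$. So we may assume $\eta\le1$.

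Consider a window $(i,j)$, with $i<j$. We introduce its length and the magnified lag,
\begin{equation}\label{eq:y}
\e=t_j-t_i,\qquad y_k=\frac{m_k-M_k}{\e},\qquad i\le k\le j .
\end{equation}
Put $\tau_k=(t_{k+1}-t_k)/\e$ and $v_k=(x_{k+1}-x_k)/(t_{k+1}-t_k)$, so that $|v_k|\le1$. The path-wise derivative of the signal is $D_kM(u)=\eta+u\cdot v_k$, and \eqref{eq:record} becomes
\begin{equation}\label{eq:lag}
y_{k+1}=\big(y_k-\tau_k D_kM\big)_+,\qquad m_{k+1}-m_k=\e\,\big(\tau_kD_kM-y_k\big)_+ .
\end{equation}
The function $y_i$ is convex and nonnegative, and $y_i(0)=0$. Therefore
\[
A=\{u\in B:\ y_i(u)\le2\}
\]
is a compact convex set that contains $0$.

Let $p_k\in B$ maximize $m_{k+1}-m_k$, with $p_k=0$ if this maximum is zero. We claim that
\begin{equation}\label{eq:pA}
p_k\in A\qquad\hbox{for } i\le k<j .
\end{equation}
Indeed, if the maximum is positive then $M_{k+1}(p_k)>m_k(p_k)\ge m_i(p_k)$. Hence
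\[
\e\,y_i(p_k)\le M_{k+1}(p_k)-M_i(p_k)\le(1+\eta)\,\e\le2\e .
\]

We call the window \emph{thin} if there is a unit vector $e$ with $|u\cdot e|\le w$ for all $u\in A$. Otherwise we call it \emph{thick}.

\medskip
\noindent\textbf{(i) Thin windows.} We prove that
\begin{equation}\label{eq:thin}
V(i,j)\le\frac\delta2\,\e+2C_*\,G(i,j).
\end{equation}
Subtracting the affine function $M_i$ from every $M_k$ and $m_k$, we may assume that $t_i=0$ and $x_i=0$. Then $m_i\ge0$ and $m_i(0)=0$.

We define a record sequence in the hyperplane $e^\perp$, with the same times $t_i,\dots,t_j$. Its points $\bar x_k$ are the orthogonal projections of the $x_k$, and
\[
\bar\eta=\eta+w,\qquad \bar m_i(\bar u)=\min_{|s|\le w}m_i(\bar u+se),\qquad \bar u\in e^\perp .
\]
The function $\bar m_i$ is finite, convex and nonnegative, and it vanishes at $0$. So the requirements on a record sequence hold. We mark all its quantities with a bar.

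Let $u=\bar u+se$ with $|s|\le w$. Then
\begin{equation}\label{eq:compare}
D_k\bar M(\bar u)-D_kM(u)=w-s\,e\cdot v_k\in[0,2w].
\end{equation}
Also $\bar y_i(\bar u)\le y_i(u)$. The first identity in \eqref{eq:lag} and induction on $k$ give $\bar y_k(\bar u)\le y_k(u)$. The second identity then gives
\[
(\bar m_{k+1}-\bar m_k)(\bar u)\ge(m_{k+1}-m_k)(u).
\]
By \eqref{eq:pA} we can take $u=p_k$, and the projection of $p_k$ lies in $B\cap e^\perp$. Hence $V(i,j)\le\bar V(i,j)$.

Next we bound $\bar G(i,j)$. Choose $k$ and $\bar u\in B\cap e^\perp$ with $\bar G(i,j)=\bar M_k(\bar u)-\bar m_i(\bar u)$. Choose $u=\bar u+se$ with $|s|\le w$ and $m_i(u)=\bar m_i(\bar u)$. Summing \eqref{eq:compare} over the steps from $i$ to $k$ gives
\[
(M_k-m_i)(u)\ge\bar G(i,j)-2w\e .
\]
The function $M_k-m_i$ is concave and nonnegative at $0$, and $u/2\in B$. Evaluating it at $u/2$, we obtain $\bar G(i,j)\le2G(i,j)+2w\e$.

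The induction hypothesis, used with $\delta/4$, now yields
\[
V(i,j)\le\bar V(i,j)\le\frac\delta4\,\e+C_*\big(2G(i,j)+2w\e\big).
\]
This is \eqref{eq:thin}, because $2C_*w=\delta/4$.

\medskip
\noindent\textbf{(ii) Thick windows.} Let $\langle\cdot\rangle$ denote the mean value over $B$. We prove that
\begin{equation}\label{eq:thick}
G(i,j)\le w\e+2\,n!\,\Big(\frac4w\Big)^{2n}\langle m_j-m_i\rangle .
\end{equation}
Since the window is thick, we can choose successively $a_1,\dots,a_n\in A$, each at distance more than $w$ from the linear span of the previous ones. The simplex with vertices $0,a_1,\dots,a_n$ lies in $A$. Hence $A$ has volume at least $w^n/n!$.

Write $G=G(i,j)$. We may assume $G\ge w\e$. Choose $k$ and $u_*\in B$ such that the concave function $\Phi=M_k-m_i$ satisfies $\Phi(u_*)=G$. On $A$ we have
\[
\Phi=(M_k-M_i)-\e\,y_i\ge-3\e .
\]
Let $\theta=w/8$. On the set $(1-\theta)u_*+\theta A\subset B$, concavity gives
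\[
m_j-m_i\ge\Phi\ge(1-\theta)\,G-3\theta\e\ge G-\frac G8-\frac{3G}8=\frac G2 .
\]
This set has volume at least $\theta^nw^n/n!$, and $B$ has volume at most $2^n$. Since $m_j-m_i\ge0$ everywhere, we get
\[
\langle m_j-m_i\rangle\ge\frac{G}{2\,n!}\Big(\frac w4\Big)^{2n},
\]
which proves \eqref{eq:thick}.

\medskip
\noindent\textbf{(iii) Choice of the scale.} Start from $i=0$. If some window $(i,j)$ is thick, take the smallest such $j$, and repeat the procedure from the index $j$. This divides $[0,N]$ into consecutive thick windows, followed by at most one thin window.

Let $(i,j)$ be one of these thick windows, and let $\e$ be its length. Either $j-1=i$ or the window $(i,j-1)$ is thin. The last step contributes at most $G(i,j)$ to $V(i,j)$. So \eqref{eq:thin} gives
\[
V(i,j)\le\frac\delta2\,\e+(2C_*+1)\,G(i,j)\le\frac\delta2\,\e+3C_*\,G(i,j).
\]
We insert \eqref{eq:thick} and use $3C_*w=3\delta/8$ to obtain
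\[
V(i,j)\le\delta\,\e+6\,C_*\,n!\,\Big(\frac4w\Big)^{2n}\langle m_j-m_i\rangle .
\]
The mean values telescope, and their sum is at most $\langle m_N-m_0\rangle\le G(0,N)$. The final thin window, if there is one, is estimated by \eqref{eq:thin}. Adding all contributions gives the proposition with the constant in \eqref{eq:constants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nested}]
We may replace the sets by their closures. Let $P_0$ be the convex hull of the projections of $x_0,\dots,x_N$ on $K_N$. Then $x_N\in P_0\subset K_N$, and $\dist(x_k,P_0)=\dist(x_k,K_N)$ for every $k$.

Apply Proposition~\ref{prop} to the reversed points $x_N,\dots,x_0$, with $\eta=0$ and with $m_0$ the support function of $P_0$. As time increments take the lengths of the steps plus some $\sigma>0$. Then $m_k$ is the support function of
\[
P_k=\conv\big(P_0\cup\{x_{N-k},\dots,x_N\}\big)\subset K_{N-k}.
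\]
For a compact convex set $P$ with support function $h_P$, we have $\max_{u\in B}(u\cdot x-h_P(u))=\dist(x,P)$. Therefore
\[
\max_B\,(m_{k+1}-m_k)=\dist(x_{N-k-1},P_k)\ge\dist(x_{N-k-1},K_{N-k}),
\]
and $G(0,N)=\max_k\dist(x_k,K_N)$. Letting $\sigma\to0$ gives \eqref{eq:nested}.
\end{proof}

\section{Bounds on the trajectory}\label{sec:bounds}

Inequality \eqref{eq:nested} will bound the length by the largest distance reached by the trajectory. The next lemma bounds that distance. It treats sequences and curves together.

\begin{lemma}\label{lem:excursion}
Let $I=\{0,1,2,\dots\}$ or $I=[0,T)$, and let $x:I\to\RR^d$, continuous in the second case. Let $(K_t)_{t\in I}$ be a nonincreasing family of convex sets with $x(t)\in K_t$ and $0\in K_t$. Let $\ell(s)$ be the length of $x$ up to time $s$, the polygonal length in the first case. Assume that, for some $\Lambda\ge1$ and $D\ge0$,
\begin{equation}\label{eq:escape}
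\ell(s)\le\Lambda\,\max_{t\le s}\dist\big(x(t),K_s\big)+D\qquad\hbox{for all } s\in I .
\end{equation}
Then $\sup_{I}\ell\le C(d,\Lambda)\,(|x(0)|+D)$.
\end{lemma}

\begin{proof}
Fix $r_0>2(|x(0)|+D)$ and put $r_j=(2\Lambda)^jr_0$. Suppose that $|x(t)|\ge r_J$ for some $t$. We show that $J$ is bounded in terms of $d$ and $\Lambda$.

\medskip
\noindent\textbf{One point at each scale.} For $0\le j\le J$, let $s_j$ be the first time at which $|x|\ge r_j$. Then
\[
\ell(s_j)-D\ge r_j-|x(0)|-D>r_j/2 .
\]
By \eqref{eq:escape} there is $t_j\le s_j$ with
\begin{equation}\label{eq:witness}
\dist\big(x(t_j),K_{s_j}\big)>\frac{r_j}{2\Lambda}.
\end{equation}
The set $K_{s_j}$ contains $x(s_j)$ and $0$. Hence $t_j<s_j$ and $r_j/(2\Lambda)<|x(t_j)|<r_j$.

\medskip
\noindent\textbf{Separation of the directions.} Let $\omega_j=x(t_j)/|x(t_j)|$. For $i>j$ we have $|x(t_i)|>r_i/(2\Lambda)\ge r_j$, so $t_i\ge s_j$. Thus $K_{s_j}$ contains the segment from $0$ to $x(t_i)$, and in particular the point $|x(t_j)|\,\omega_i$. By \eqref{eq:witness},
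\[
|\omega_i-\omega_j|>\frac1{2\Lambda}.
\]
A comparison of volumes shows that the unit sphere contains at most $(1+4\Lambda)^d$ points with these mutual distances. So $J+1\le(1+4\Lambda)^d$.

\medskip
\noindent\textbf{Conclusion.} With $J_*=\lfloor(1+4\Lambda)^d\rfloor$, we have shown that $|x(t)|<r_{J_*}$ for all $t$. Since $0\in K_s$, assumption \eqref{eq:escape} gives $\ell(s)\le\Lambda\,r_{J_*}+D$. It remains to let $r_0$ decrease to $2(|x(0)|+D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seq}]
Let $c=\min(1,a/b)$, $K_k=\{f\le f(x_k)\}$ and $\lambda_k=|x_{k+1}-x_k|$. The sets $K_k$ are convex and nested, and they contain $S$. We place the origin at the point of $S$ nearest to $x_0$.

For $k\ge1$ and $\xi\in K_{k+1}$, conditions \eqref{eq:D1}--\eqref{eq:D2} give
\[
a\,\lambda_k^q\le f(x_k)-f(\xi)\le g_k\cdot(x_k-\xi)\le b\,\lambda_{k-1}^{q-1}\,|x_k-\xi| .
\]
If $\lambda_{k-1}>0$, we use the inequality $r^q\ge qr-(q-1)$ with $r=\lambda_k/\lambda_{k-1}$ and find
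\[
\dist(x_k,K_{k+1})\ge c\,\big(q\lambda_k-(q-1)\lambda_{k-1}\big).
\]
If $\lambda_{k-1}=0$, then $\lambda_k=0$ and the same bound holds. Summing over $1\le k<N$, with $\ell(N)=\sum_{k<N}\lambda_k$, we get
\[
\sum_{k<N}\dist(x_k,K_{k+1})\ge c\,\big(\ell(N)-q\lambda_0\big).
\]
Theorem~\ref{th:nested} with $\delta=c/2$ now gives \eqref{eq:escape}, with $\Lambda=2C_d(c/2)/c$ and $D=2q\lambda_0$. Lemma~\ref{lem:excursion} gives the bound on $R$.

Hence $x_k$ converges to some $x_\infty$, and $g_k\to0$ by \eqref{eq:D2}. The graph of $\p f$ is closed, so $x_\infty\in S$. Finally, for $k\ge1$ there is $j\in\{1,\dots,k\}$ with $\lambda_{j-1}\le R/k$. Then
\[
f(x_k)-\min f\le f(x_j)-f(x_\infty)\le|g_j|\,|x_j-x_\infty|\le b\,(R/k)^{q-1}R .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curve}]
We may assume $z=0$. Fix $s\in(0,T)$ and $0<h<s/2$. For $r\in[0,h)$, apply Theorem~\ref{th:nested} with $\delta=c/2$ to the points $x(r+kh)$ and the sets $K_{r+kh}$, for all $k\ge0$ with $r+kh\le s$. The last of these sets contains $K_s$. Averaging in $r$, we obtain
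\[
\int_h^s\frac{\dist\big(x(t-h),K_t\big)}{h}\ud t\le\frac c2\,\ell(s)+C_d(c/2)\,\max_{t\le s}\dist\big(x(t),K_s\big).
\]
The integrand is measurable, because $\dist(\xi,K_t)$ is continuous in $\xi$ and monotone in $t$.

At a time $t$ where \eqref{as:angle} holds, we have $\dist(x(t-h),K_t)\ge\nu\cdot(x(t)-x(t-h))$. So the lower limit of the integrand as $h\to0$ is at least $c\,|\dot x(t)|$ almost everywhere. Fatou's lemma gives \eqref{eq:escape} with $\Lambda=2C_d(c/2)/c$ and $D=0$. We conclude by Lemma~\ref{lem:excursion}.
\end{proof}

\section{Comments on algorithms and flows}\label{sec:comments}

We now check the hypotheses in several standard situations. The discrete verifications are classical (see \cite{ABS,BST}). What changes is that the conclusion requires neither a KL inequality nor bounded level sets.

Throughout, $f$ satisfies \eqref{as:f} and $\Delta=x_{k+1}-x_k$. In the first two items $f=\phi+\psi$, where $\phi$ is convex with an $L$-Lipschitz gradient and $\psi$ is proper, convex and lower semicontinuous.

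\begin{itemize}
\item \emph{Arbitrary variable metrics.} Let $H_k$ be symmetric matrices with $\alpha I\le H_k\le\beta I$ and $\alpha>L/2$, and let
\begin{equation}\label{eq:fb}
x_{k+1}=\argmin_x\Big\{\psi(x)+\nabla\phi(x_k)\cdot x+\tfrac12(x-x_k)\cdot H_k(x-x_k)\Big\}.
\end{equation}
Then $\zeta=-\nabla\phi(x_k)-H_k\Delta$ belongs to $\p\psi(x_{k+1})$. Adding the inequalities
\[
\psi(x_{k+1})\le\psi(x_k)+\zeta\cdot\Delta,\qquad
\phi(x_{k+1})\le\phi(x_k)+\nabla\phi(x_k)\cdot\Delta+\tfrac L2|\Delta|^2
\]
gives \eqref{eq:D1} with $q=2$ and $a=\alpha-L/2$. The choice $g_{k+1}=\zeta+\nabla\phi(x_{k+1})$ gives \eqref{eq:D2} with $b=\beta+L$. So the iterates converge, with no relation between successive matrices.

\item \emph{Cyclic block coordinate descent.} Split $x$ into $r$ blocks and let $\psi$ be separable. In each sweep, apply \eqref{eq:fb} once to every block, in an order that may change from sweep to sweep. Let $x_k$ be the point after $k$ sweeps. The decreases add up, and every intermediate point is within $|\Delta|$ of $x_{k+1}$. Thus \eqref{eq:D1}--\eqref{eq:D2} hold with $q=2$, $a=\alpha-L/2$ and $b=\beta+\sqrt r\,L$. In particular, cyclic coordinate gradient descent with any constant step in $(0,2/L)$ converges to a minimizer.

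\item \emph{Steepest descent in any norm.} Let $\nabla f$ be $L$-Lipschitz from a norm $\|\cdot\|$ to its dual, and let $\Delta$ minimize $\nabla f(x_k)\cdot\Delta+\frac L2\|\Delta\|^2$. The $\ell^1$ norm gives the Gauss--Southwell rule, the $\ell^\infty$ norm gives scaled sign descent, and the operator norm gives spectral descent for matrices. We have
\[
L\|\Delta\|=\|\nabla f(x_k)\|_*,\qquad f(x_{k+1})\le f(x_k)-\tfrac L2\|\Delta\|^2,\qquad \|\nabla f(x_{k+1})\|_*\le2L\|\Delta\| .
\]
By John's theorem we can choose the Euclidean structure so that $|\cdot|\le\|\cdot\|\le\sqrt d\,|\cdot|$. Then $a=L/2$ and $b=2dL$. If $\rho$ is the distance from $x_0$ to $S$ in the norm $\|\cdot\|$, we also have $\|x_1-x_0\|\le\rho$. So the iterates converge, their length is at most $C(d)\rho$, and $f(x_k)-\min f\le C(d)L\rho^2/k$.

\item \emph{Cubic regularization of Newton's method.} Suppose that $D^2f$ is $L$-Lipschitz, and let $\Delta$ minimize the second order Taylor model plus $\frac\sigma6|\Delta|^3$, with $\sigma\ge L$. Nesterov and Polyak \cite{NP} proved that then $f(x_k)-f(x_{k+1})\ge\frac\sigma{12}|\Delta|^3$ and $|\nabla f(x_{k+1})|\le\frac{L+\sigma}2|\Delta|^2$. Theorem~\ref{th:seq} applies with $q=3$.

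\item \emph{Gradient flows in normed spaces.} A gradient curve $x:[0,\infty)\to\RR^d$ for a norm has $f\circ x$ nonincreasing, and satisfies $-g\cdot\dot x=\|g\|_*^2=\|\dot x\|^2$ almost everywhere, for some $g\in\p f(x)$. With the Euclidean structure above, \eqref{as:anglef} holds with $c=d^{-1/2}$. So every such curve has length at most $C(d)$ times its initial distance to $S$. Since $\|g\|_*$ is then integrable in time, the limit is a minimizer. The norm need not be smooth or strictly convex.

\item \emph{Inertial dynamics with rough damping.} Let $\nabla f$ be Lipschitz and consider
\[
\ddot x+\Gamma(t)\,\dot x+\nabla f(x)=0,
\]
where $\Gamma$ is a bounded measurable matrix with $v\cdot\Gamma v\ge\gamma|v|^2$ and $\gamma>0$. For constant scalar damping, convergence is due to Alvarez \cite{Alvarez}. The function $F(x,v)=f(x+\alpha v)+|v|^2/2$ is convex on $\RR^{2d}$, and its set of minimizers is $S\times\{0\}$. With $v=\dot x$, $g=\nabla f(x)$ and $g'=\nabla f(x+\alpha v)$, we find for small $\alpha>0$
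\[
\frac{\ud}{\ud t}F=(g'-g)\cdot v-\alpha\,g'\cdot(\Gamma v+g)-v\cdot\Gamma v\le-\frac\gamma2|v|^2-\frac\alpha2|g|^2 .
\]
Both $|\nabla F|$ and $|(\dot x,\dot v)|$ are at most a constant times $|v|+|g|$. So \eqref{as:anglef} holds for $F$, and the trajectory has finite length in phase space. Then $v$ and $g$ are integrable, and $x(t)$ converges to a point of $S$.
\end{itemize}

Theorem~\ref{th:curve} also tolerates curvature. Let $x$ be a bounded, locally absolutely continuous curve in $\RR^n$. Keep the first condition in \eqref{as:angle}, and replace the second by
\begin{equation}\label{eq:ball}
\nu\cdot\big(x(s)-x(t)\big)\ge-\mu\,|x(s)-x(t)|^2\qquad\hbox{for all } s\ge t,
\end{equation}
with a fixed $\mu>0$. We use the classical lifting $\hat x=(x,|x|^2)$ and put $\hat\nu=(\nu-2\mu\,x(t),\mu)$. Then
\[
\hat\nu\cdot\big(\hat x(s)-\hat x(t)\big)=\nu\cdot\big(x(s)-x(t)\big)+\mu|x(s)-x(t)|^2\ge0,\qquad
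\hat\nu\cdot\dot{\hat x}(t)=\nu\cdot\dot x(t).
\]
Since $x$ is bounded, $\hat x$ satisfies \eqref{as:angle} with a smaller $c$, where $K_t$ is the closed convex hull of $\hat x([t,T))$. These sets are compact and nested, so they have a common point. Hence $x$ has finite length.

Now let $f$ be a $C^1$ function that is convex along the geodesics of a smooth Finsler manifold, and consider a gradient curve that stays in a compact set. Embed the manifold in some $\RR^n$, and let $\nu$ be the unit tangent vector opposite to the gradient of $f$ for the induced Riemannian metric. The first condition in \eqref{as:angle} holds because the norms are uniformly equivalent on the compact set. Two nearby points $x,\xi$ of that set are joined by a geodesic on $[0,1]$ with initial velocity $\xi-x+O(|\xi-x|^2)$. If $f(\xi)\le f(x)$, convexity shows that this velocity has nonnegative scalar product with $\nu$. This gives \eqref{eq:ball} for nearby points, and enlarging $\mu$ gives it for the others. So the curve has finite length. For gradient curves, this extends the Riemannian result of \cite{DDDR} to Finsler manifolds.

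\section{Illustrations}\label{sec:examples}

Our first example shows that $\delta$ cannot be taken equal to zero in \eqref{eq:nested}, even in the plane. It is the nested polygon mechanism behind the counterexample of \cite{BDLM}. Put $\rho_3=1$ and $\rho_{n+1}=\rho_n\cos(\pi/n)$, so that $\rho_n$ has a positive limit. For $n=3,4,\dots$ in turn, list the vertices of a regular $n$-gon inscribed in the circle of radius $\rho_n$ about the origin. Call the resulting sequence $(x_k)$ and let $K_k=\conv\{x_j:j\ge k\}$. If $x_k$ is a vertex of the $n$-gon, then
\[
\dist(x_k,K_{k+1})\ge\rho_n\big(1-\cos(\pi/n)\big).
\]
So the left hand side of \eqref{eq:nested} diverges like the harmonic series, although all points lie in the unit disc. The steps, however, have length at least of order $1/n$ and gain a distance of order $1/n^2$. In this example the failure of the KL inequality is only seen by paths that become tangent to the level sets. Theorem~\ref{th:nested} shows that no path with a uniform angle can exploit such a failure.

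The second example shows that the dimension must enter the constants. Let $\lambda>1$ and $d\ge2$, and join the points $\lambda^ke_{k+1}$, $0\le k<d$, by segments, where $(e_k)$ is the canonical basis. Let $K_t$ be the convex hull of the origin and of the part of the curve not yet traversed. On the segment that starts at $\lambda^ke_{k+1}$, condition \eqref{as:angle} holds with $\nu=-e_{k+1}$ and $c=(1+\lambda^2)^{-1/2}$. The curve starts at distance $1$ from the common point $z=0$ and ends at distance $\lambda^{d-1}$. Thus the best constant in Theorem~\ref{th:curve} is at least $\lambda^{d-1}$, and in a Hilbert space the same construction gives an unbounded curve.

The constant that comes from \eqref{eq:constants} and Lemma~\ref{lem:excursion} is far larger than this lower bound. We do not know its true order of growth in $d$ and $1/c$.

\end{document}
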